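\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Cyl}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Thermal noise brings an elastic plate into contact with a no-slip wall}
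\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Viscous forces keep an elastic beam on a two-dimensional fluid away from a no-slip wall, while for a plate on a three-dimensional fluid only conditional results are available. In this article we decide the contact question for the overdamped system with thermal noise, which is white in space and time. We construct the corresponding reversible diffusion, with the full Stokes mobility and without any cutoff. At every positive temperature and from quasi-every initial profile, the plate almost surely touches the wall if the fluid is three-dimensional, and almost surely never does if the fluid is two-dimensional. For the sixth-order stochastic thin-film equation with mobility $u^n$ on a substrate of dimension $d\in\{1,2\}$, contact occurs if and only if $n<2d+1$. The proof compares the viscous resistance of the gap with the roughness of the Gibbs measure near the lowest point of the plate.
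\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Whether an elastic plate resting on a viscous fluid can reach the rigid wall beneath it is a basic question of fluid--structure interaction. We study it for the overdamped system
\begin{equation}\label{Stokes}
\begin{aligned}
&\dv S=0,\qquad \dv v=0,\qquad S=2\sym\nabla v-pI+2\sqrt{\theta}\,\Xi &&\text{in }\{0<z<u(t,x)\},\\
&v=0&&\text{on }\{z=0\},\\
&v=(0,\partial_tu),\qquad \Delta^2u-\sigma\Delta u=-e_z\cdot S(-\nabla u,1)&&\text{on }\{z=u(t,x)\}.
\end{aligned}
\end{equation}
Here $u$ is the height of the plate over the torus $\TT$, $d\in\{1,2\}$, and $v$ and $p$ are the velocity and pressure of the $(d+1)$-dimensional fluid. The parameters $\sigma\ge0$ and $\theta>0$ are the tension and the temperature. The random stress $\Xi$ of Landau and Lifshitz is a space-time white noise with values in the symmetric matrices. The lubrication approximation of \eqref{Stokes} is, up to a change of the time unit, the case $n=3$ of
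\begin{equation}\label{Lub}
\partial_tu\,=\,\dv\bigl(u^n\nabla(\Delta^2u-\sigma\Delta u)\bigr)+\sqrt{2\theta}\,\dv\bigl(u^{\frac n2}\xi\bigr),
\end{equation}
where $\xi$ is an $\RR^d$-valued space-time white noise. We treat \eqref{Lub} for all $n>0$.

Without noise, the no-slip condition tends to prevent contact. A rigid disk or ball does not reach a flat wall in finite time \cite{H,HT}. This depends on smoothness: it was shown in \cite{GVH} that a planar body with a tip of the shape $|x|^{1+\beta}$ can collide exactly if $\beta<\frac12$. For a beam on a two-dimensional fluid, contact was ruled out in \cite{GH} in the presence of structural damping, and recently in \cite{Liu} without it. For a plate on a three-dimensional fluid, separation from the wall has been proved under additional regularity assumptions \cite{BKLM1} or a condition on the initial data \cite{BKLM2}. Finite-time contact was obtained in \cite{TW} in two dimensions, after replacing the no-slip condition by Navier slip. Concerning random forces, martingale solutions up to a stopping time which precedes contact were constructed in \cite{TC}, and transport noise was used in \cite{BM} to prevent self-intersections.

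Thermal noise is expected to work in the opposite direction. Equation \eqref{Lub} was used in \cite{C} to describe fluctuating blisters. Related models appear in the study of membrane adhesion \cite{DLC}, where fluctuations have to squeeze out the fluid between a membrane and a substrate. In the simulations of \cite{PNSDC} the height is reset by hand whenever it becomes too small. To our knowledge, no solutions to \eqref{Stokes} or \eqref{Lub} with white noise have been constructed, and it has remained undecided whether they reach the wall.

The work closest to ours is \cite{GOS}. There, Gess, Otto and Sauerbrey propose Dirichlet forms as the framework for overdamped continuum models with thermal noise, and construct the diffusion for the fourth-order, capillary thin-film equation with $d=1$. They also prove positivity for a spatial discretization, improving on \cite{GGKO}, and identify the continuum equation when the mobility is non-degenerate. We adopt their notion of dynamics. In the current article we carry out the construction for \eqref{Stokes} and \eqref{Lub}, including the physical dimension $d=2$, and we determine in all these cases whether the continuum dynamics makes contact.

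\subsection{The Gibbs measure and the mobilities}\label{SS_model}
Both models conserve the volume $m>0$ and, for $\theta=0$, are gradient flows of $H(u)=\frac12\int|\Delta u|^2+\sigma|\nabla u|^2\,dx$. We write
\[
K=\Bigl\{u\in C(\TT):u\ge0,\ \int u\,dx=m\Bigr\},\qquad K_+=\{u\in K:\min u>0\},\qquad Z=K\setminus K_+,
\]
and call $Z$ the \emph{contact set}. Let $(e_k)_{k\in\ZZ^d}$ be the real trigonometric orthonormal basis, let $\lambda_k=|2\pi k|^4+\sigma|2\pi k|^2$, and let $\gamma$ be the law of the continuous random field
\begin{equation}\label{field}
u=m+\sum_{k\ne0}(\theta/\lambda_k)^{\frac12}g_ke_k
\end{equation}
with independent standard Gaussians $g_k$. Its support consists of all continuous functions with mean $m$. The \emph{Gibbs measure}, formally proportional to $\mathbf 1_Ke^{-H/\theta}du$, is $\mu=\gamma(\,\cdot\,|K_+)$.

The mobility is determined by the viscous dissipation. In both models we describe it by smooth \emph{trial flows} $v$. Each of them has a flux $J_v\in C^\infty(\TT;\RR^d)$, moves the plate with velocity $V_v=-\dv J_v$, and has a dissipation $D_u(v)\in[0,\infty]$ for $u\in K_+$.
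\begin{itemize}
\item For \eqref{Lub}, a trial flow is just a smooth flux $J_v$, and $D_u(v)=\int u^{-n}|J_v|^2\,dx$.
\item For \eqref{Stokes}, a trial flow is a smooth divergence-free field $v=(v_h,v_z)$ on $\TT\times[0,\infty)$, which vanishes at $z=0$ and whose horizontal part $v_h$ has compact support. We set $J_v=\int_0^\infty v_h\,dz$ and
\[
D_u(v)=\int_{\TT}\int_0^{u(x)}2|\sym\nabla v|^2\,dz\,dx\quad\text{if }\operatorname{supp}v_h\subset\{z<u(x)\},
\]
and $D_u(v)=\infty$ otherwise. If $D_u(v)<\infty$, then $v=(0,V_v)$ near the plate. Thus, as usual on rough domains, the no-slip conditions are imposed by means of smooth fields.
\end{itemize}
The \emph{mobility} is the quadratic form dual to the dissipation,
\begin{equation}\label{Gamma}
\Gamma_u(f)=\sup_{v:\,V_v\ne0}\frac{\langle f,V_v\rangle^2}{D_u(v)},\qquad f\in C^\infty(\TT).
\end{equation}
For \eqref{Lub} it equals $\int u^n|\nabla f|^2\,dx$. Testing \eqref{Stokes} with trial flows shows formally that in both models $\langle u,f\rangle$ has drift $-\Gamma_u(f,\Delta^2u-\sigma\Delta u)$ and a noise of intensity $2\theta\Gamma_u(f)$. The interpretation of this noise is fixed by detailed balance with respect to $\mu$, which leads to the form
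\begin{equation}\label{form}
\E(F,G)=\theta\int\Gamma_u\bigl(DF(u),DG(u)\bigr)\,d\mu(u),\qquad F,G\in\Cyl .
\end{equation}
Here $\Cyl$ consists of the functions $F(u)=\Phi(\langle u,f_1\rangle,\dots,\langle u,f_N\rangle)$ with smooth $\Phi$ and $f_i$, and $DF=\sum_i(\partial_i\Phi)f_i$. We regard $K$ as a subset of the compact space $\MM$ of non-negative measures on $\TT$ with mass $m$, equipped with the weak topology.

\begin{defi}\label{defi}
The \emph{thermal dynamics} of \eqref{Stokes} or \eqref{Lub} is the $\mu$-symmetric diffusion $(u(t))_{t\ge0}$ on $\MM$ associated with the closure of \eqref{form} in $L^2(\mu)$. A statement holds for \emph{quasi-every} initial profile if it holds outside a set of capacity zero.
\end{defi}

\subsection{Results}
We first state that Definition \ref{defi} is meaningful.

\begin{thm}\label{Thm_ex}
Let $d\in\{1,2\}$, $m,\theta,n>0$ and $\sigma\ge0$. For both models the form \eqref{form} is closable, and the thermal dynamics exists for all times and is ergodic. For quasi-every initial profile we have almost surely that $u\in C([0,\infty);K)$, with $K$ carrying the uniform topology, and that the set of contact times
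\[
\mathcal T=\{t\ge0:\min u(t)=0\}
\]
has Lebesgue measure zero.
\end{thm}

Our main result concerns the Stokes system.

\begin{thm}\label{Thm_Stokes}
Let $m,\theta>0$ and $\sigma\ge0$. For quasi-every initial profile the thermal dynamics of \eqref{Stokes} satisfies the following.
\begin{enumerate}[label=(\roman*)]
\item If the fluid is three-dimensional, then $\mathcal T$ is almost surely unbounded. In particular, the plate touches the wall in finite time.
\item If the fluid is two-dimensional, then $\mathcal T$ is almost surely empty.
\end{enumerate}
\end{thm}

For the lubrication model we find the sharp threshold, including the critical exponents.

\begin{thm}\label{Thm_Lub}
Let $d\in\{1,2\}$, $m,\theta,n>0$ and $\sigma\ge0$. For quasi-every initial profile, the set of contact times of the thermal dynamics of \eqref{Lub} is almost surely unbounded if $n<2d+1$, and almost surely empty if $n\ge2d+1$.
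\end{thm}

So the no-slip exponent $n=3$ is exactly critical for $d=1$. For comparison, when $d=1$ and $\theta=\sigma=0$, positivity is preserved as soon as $n\ge\frac83$, see \cite[Section 7]{BF}. Finally, we show that up to the first contact the process solves \eqref{Lub} without a counterterm, in the manner of the energy solutions of \cite{GJ,GOS}. We write $P_N$ for the projection onto the modes $|k|\le N$.

\begin{prop}\label{Prop_eq}
Consider the thermal dynamics of \eqref{Lub} with $u(0)\sim\mu$. For $f\in C^\infty(\TT)$ there is a continuous martingale $M^f$ with quadratic variation $2\theta\int_0^t\int u^n|\nabla f|^2\,dx\,ds$ such that
\[
\langle u(t),f\rangle=\langle u(0),f\rangle-\lim_{N\to\infty}\int_0^t\int_{\TT}u^n\,\nabla(\Delta^2-\sigma\Delta)P_Nu\cdot\nabla f\,dx\,ds+M^f_t .
\]
For all $T,\delta>0$ the limit holds in probability, uniformly on $[0,T\wedge\tau_\delta]$, where $\tau_\delta$ is the first time at which $\min u\le\delta$.
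\end{prop}

\begin{rem}
Sets of capacity zero are $\mu$-null. Hence the theorems apply to every initial law which is absolutely continuous with respect to $\mu$, and such profiles are strictly positive. As in \cite{GOS}, we make no assertion about an individually prescribed initial profile. We also do not claim uniqueness within other solution concepts, and we do not treat inertia.
\end{rem}

\subsection{Strategy of the proof}
The threshold is predicted by the following heuristic. The field \eqref{field} has roughness exponent $\alpha=2-\frac d2$, so that a gap of height $\epsilon$ has width $\ell\approx\epsilon^{1/\alpha}$. Closing it at unit speed dissipates $\ell^{d+2}\epsilon^{-n}$. The law of the minimal height has a bounded density, and Feller's test for a one-dimensional diffusion suggests that contact occurs if and only if
\[
\int_0^1\epsilon^{\frac{d+2}{\alpha}-n}\,d\epsilon<\infty,\qquad\text{i.e.,}\qquad n<1+\tfrac{d+2}{\alpha}=2d+1 .
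\]
Since the minimal height is not a Markov process, we estimate the capacity of $Z$ instead.

For the lower bound we push the plate towards the wall along straight lines in configuration space, in the spirit of the flow criterion of \cite{L}. The fluid is moved by a test field of the type used in \cite{H,GVH,GH}. The total resistance is finite, because the Gaussian field almost surely grows faster than $|x-x_*|^a$ near its minimizer $x_*$ for every $a>\alpha$. In this way thermal roughness supplies the sharp tip which is prescribed in \cite{GVH}.

For the upper bound we average cutoffs of mollified minima over many scales. In the critical case this tolerates the loss of one logarithm, whereas the global modulus of continuity would cost two for $d=2$. We therefore prove that the field is less rough near its minimum than at its worst points.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ for the pairing of $L^2(\TT)$, $|x-y|$ for the distance on $\TT=\RR^d/\ZZ^d$ and $B(x,r)$ for open balls. The constants $c,C>0$ and those implicit in $\lesssim$ may depend on $d,m,n,\sigma,\theta$ and on the fixed data of a statement, but never on the scale. We put $\E(F)=\E(F,F)$, $\E_1(F)=\E(F)+\|F\|_{L^2(\mu)}^2$ and $\partial_\psi F=\langle DF,\psi\rangle$. Borel subsets of $K$ are Borel in $\MM$, since the inclusion is a continuous injection between Polish spaces. \emph{When dealing with \eqref{Stokes}, we always set $n=3$.}

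\section{Organization of the article}
Section \ref{Sec_prelim} provides bounds on the mobilities and the tools from potential theory. In Section \ref{Sec_main} we construct the dynamics, estimate the capacity of the contact set from both sides, and deduce Theorems \ref{Thm_ex}--\ref{Thm_Lub}. Proposition \ref{Prop_eq} is proved in Section \ref{Sec_eq}. The estimates on the Gaussian field do not involve the dynamics and are deferred to Appendix \ref{App}.

\section{Mobilities, scales and capacities}\label{Sec_prelim}

\subsection{Bounds on the mobilities}
We call $\psi\in C^\infty(\TT)\setminus\{0\}$ a \emph{direction} if it has mean zero, and we define its \emph{resistance} by $R_\psi(u)=\inf\{D_u(v):V_v=\psi\}$.

\begin{lemma}\label{L_mob}
For every trial flow $v$, the map $u\mapsto D_u(v)$ is upper semicontinuous on $K_+$. For every direction $\psi$, the resistance $R_\psi$ is finite and upper semicontinuous, hence locally bounded, on $K_+$. Moreover,
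\begin{equation}\label{sandwich}
\frac{\langle f,\psi\rangle^2}{R_\psi(u)}\,\le\,\Gamma_u(f)\,\le\,\int_{\TT}u^n|\nabla f|^2\,dx .
\end{equation}
\end{lemma}
\begin{proof}
The set $\{u:D_u(v)<\infty\}$ is open and $D_u(v)$ is continuous on it. This gives both semicontinuity statements. The first inequality in \eqref{sandwich} follows from \eqref{Gamma}. For \eqref{Lub} the remaining claims are clear, so we consider \eqref{Stokes}.

Let $D_u(v)<\infty$. We have $2|\sym\nabla v|^2=|\nabla v|^2+\dv((v\cdot\nabla)v)$, and $(v\cdot\nabla)v$ vanishes at $z=0$ and near $\{z\ge u(x)\}$. Therefore $D_u(v)=\int\int_0^u|\nabla v|^2\,dz\,dx$. Since $v_h(x,0)=0$, we have $|J_v|^2\le u^3\int_0^u|\partial_zv_h|^2\,dz$, and so
\[
\langle f,V_v\rangle^2=\langle\nabla f,J_v\rangle^2\le D_u(v)\int_{\TT} u^3|\nabla f|^2\,dx .
\]
To see that $R_\psi$ is finite, fix a smooth function $\chi$ which vanishes near $0$ and equals $1$ on $[1,\infty)$. For smooth $J$ and $\eta$ with $-\dv J=\psi$ and $0<\eta<u$, the field
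\begin{equation}\label{testfield}
v=(\partial_z\Psi,-\dv_x\Psi),\qquad\Psi(x,z)=J(x)\chi\bigl(z/\eta(x)\bigr),
\end{equation}
is a trial flow with $V_v=\psi$ and $D_u(v)<\infty$.
\end{proof}

\begin{lemma}[Finite Total Resistance]\label{L_res}
Let $\psi$ be a direction and let $a\in(1,2)$ satisfy $a(n-1)<d+2$. Let $(u^t)_{0<t\le t_0}$ be a bounded continuous curve in $K_+$ such that $u^t(x)\ge c(t+|x-x_*|^a)$ for some $x_*\in\TT$. Then $\int_0^{t_0}R_\psi(u^t)\,dt<\infty$.
\end{lemma}
\begin{proof}
We may assume that $x_*=0$. We pick a smooth $J$ with $-\dv J=\psi$ and subtract the constant $J(0)$, so that $|J(x)|\lesssim|x|$. We claim that in both models
\begin{equation}\label{Rbound}
R_\psi(u^t)\lesssim1+\int_{\TT}\frac1{t+|x|^a}+\frac{|x|^2}{(t+|x|^a)^n}\,dx .
\end{equation}
For \eqref{Lub} it suffices to use the flux $J$. For \eqref{Stokes} we use \eqref{testfield} with
\[
\eta(x)=c_1\Bigl(t^{2/a}+\sum_{i=1}^d\sin^2(\pi x_i)\Bigr)^{a/2}.
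\]
This function is comparable to $t+|x|^a$, and $\eta<u^t$ if $c_1$ is small. Furthermore, $|\nabla\eta|\lesssim1$ and $|\nabla^2\eta|\lesssim|x|^{a-2}$. Consequently,
\[
|\nabla v|\lesssim1+\mathbf 1_{\{z\le\eta\}}\Bigl(\frac1\eta+\frac{|x|}{\eta^2}+\frac{|x||\nabla^2\eta|}{\eta}\Bigr)\lesssim1+\mathbf 1_{\{z\le\eta\}}\Bigl(\frac1\eta+\frac{|x|}{\eta^2}\Bigr),
\]
and \eqref{Rbound} follows by squaring and integrating. Integrating \eqref{Rbound} first in $t$, we obtain
\[
\int_0^{t_0}R_\psi(u^t)\,dt\lesssim\int_{\TT}1+\bigl|\log|x|\bigr|+|x|^{2-a(n-1)}\,dx<\infty.\qedhere
\]
\end{proof}

\subsection{Scales and lines}
Throughout the article we use, for $j\ge2$, the notation
\[
\alpha=2-\tfrac d2,\qquad\epsilon_j=2^{-\alpha j},\qquad\delta_j=j^{\frac14}\epsilon_j,\qquad
\omega_j(u,x)=\sup_{|h|\le2^{1-j}}|u(x+h)+u(x-h)-2u(x)| .
\]
Since $d\in\{1,2\}$, we have
\begin{equation}\label{crit}
2^{j(d+2)}=\epsilon_j^{-2d}.
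\end{equation}
We fix an even, smooth probability density $\rho$ supported in the unit ball and put $\rho_j=2^{jd}\rho(2^j\cdot)$. Then $\|\nabla\rho_j\|_{L^2}^2\lesssim2^{j(d+2)}$ and
\begin{equation}\label{moll}
|\rho_l*u(x)-u(x)|\le\tfrac12\omega_j(u,x),\qquad l\ge j .
\end{equation}
We distinguish between profiles which are rough somewhere and profiles which are rough at a low point:
\[
\mathcal R_j=\{u:\sup\nolimits_x\omega_j(u,x)>j\epsilon_j\},\qquad
\mathcal B_j=\{u\in K:u(x)\le j\epsilon_j\text{ and }\omega_j(u,x)>\delta_j\text{ for some }x\}.
\]
Lemmas \ref{A_mod} and \ref{A_low} show that
\begin{equation}\label{rare}
\mu(\mathcal R_j)\lesssim e^{-cj^2},\qquad\mu(\mathcal B_j)\lesssim_L\epsilon_jj^{-L}\quad\text{for every }L>0 .
\end{equation}

The Cameron--Martin norm of $\gamma$ is given by $\|\psi\|_\gamma^2=2H(\psi)/\theta$. If directions $\psi_1,\dots,\psi_N$ are orthogonal for this norm, then under $\gamma$
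\begin{equation}\label{split}
u=w+\sum_is_i\psi_i,\qquad w,s_1,\dots,s_N\text{ independent},\qquad s_i\sim\mathcal N(0,\|\psi_i\|_\gamma^{-2}).
\end{equation}
For a single direction $\psi$ we denote the law of $w$ by $\gamma_\psi$. The set $I_w=\{s:w+s\psi\in K_+\}$ is a bounded open interval, possibly empty, whose endpoints correspond to elements of $Z$.

\subsection{Facts from potential theory}
Let $(\E,\F)$ be a regular, strongly local Dirichlet form on $L^2(\MM,\mu)$ with $1\in\F$ and $\E(1)=0$. The capacity of a set $A$ is the infimum of $\E_1(F)$ over all $F\in\F$ with $F\ge1$ almost everywhere on an open neighborhood of $A$. It is countably subadditive and continuous along increasing sequences. We use the following results from \cite{FOT}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} There is an associated conservative $\mu$-symmetric diffusion, unique up to a set of starting points of capacity zero (Sections 4.2 and 7.2).
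\item\label{D2} From quasi-every starting point, the process almost surely avoids a given set of capacity zero and spends no time in a given $\mu$-null Borel set. Likewise, the hitting times of a decreasing sequence of open sets with capacities tending to zero diverge (Section 4.2).
\item\label{D3} If $\E(F)=0$ only for constant $F$, the form is irreducible and recurrent. Then the process is ergodic and, from quasi-every starting point, almost surely visits a given Borel set of positive capacity at arbitrarily large times (Theorem 4.2.1 and Section 4.7).
\item\label{D4} For quasi-continuous $F\in\F$ one has $F(u(t))-F(u(0))=M^F_t+N^F_t$, linearly in $F$, with a continuous martingale $M^F$ and a continuous process $N^F$ of zero energy. The quadratic variation of $M^F$ corresponds to the energy measure of $F$. If $u(0)\sim\mu$ and $\E_1(F_l)\to0$, then $N^{F_l}\to0$ locally uniformly in probability. If $F=G_1g$ for the resolvent $G_1$ and $g\in L^2(\mu)$, then $N_t^F=\int_0^t(F-g)(u(s))\,ds$ (Section 5.2).
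\item\label{D5} Let $O$ be a Borel set with exit time $\tau$, and let $\F_O$ be the space of those $F\in\F$ which vanish quasi-everywhere outside $O$. The $\E_1$-orthogonal projection of a quasi-continuous $F\in\F$ onto $\F_O^\perp$ has the quasi-continuous version $u_0\mapsto\mathbb E_{u_0}[e^{-\tau}F(u(\tau))]$ (Theorem 4.3.1).
\end{enumerate}

\section{Construction of the dynamics and capacity of the contact set}\label{Sec_main}
We treat the two models simultaneously. Subsections \ref{SS_form} and \ref{SS_cont} lead to Theorem \ref{Thm_ex}. Subsections \ref{SS_upper} and \ref{SS_lower} contain the two capacity estimates.

\subsection{The Dirichlet form}\label{SS_form}
We reduce closability to a statement on lines, following \cite{AR}. The representation \eqref{Gamma} allows us to do so without comparing $\Gamma_u$ from both sides with a fixed quadratic form.

\begin{lemma}[Closability]\label{L_clos}
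The form \eqref{form} is closable. Its closure $(\E,\F)$ is a regular, strongly local Dirichlet form on $L^2(\MM,\mu)$, and $\E(F)=0$ if and only if $F$ is constant.
\end{lemma}
\begin{proof}
By Lemma \ref{L_mob}, each quotient in \eqref{Gamma} is lower semicontinuous in $(u,f)$ on the separable metric space $K_+\times C(\TT)$. By Lindel\"of's theorem we may thus restrict the supremum to one countable family of trial flows. In particular, the integrand in \eqref{form} is measurable. It is integrable by \eqref{sandwich}, because $\|u\|_\infty$ has all moments.

Let $F_l\in\Cyl$ be $\E$-Cauchy with $F_l\to0$ in $L^2(\mu)$. Fix a trial flow $v$ of the countable family and put $\psi=V_v$ and $\kappa(u)=1/D_u(v)$. Then $\partial_\psi F_l$ converges in $L^2(\kappa\,d\mu)$ to some $G$. The function $\kappa$ is locally bounded away from zero on the open set $\{\kappa>0\}$. Hence, by \eqref{split}, along a subsequence and for $\gamma_\psi$-almost every $w$,
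\[
F_l(w+s\psi)\to0\quad\text{and}\quad\tfrac d{ds}F_l(w+s\psi)\to G(w+s\psi)
\]
in $L^2_{\rm loc}(\{s\in I_w:\kappa(w+s\psi)>0\})$. It follows that $\kappa G^2=0$ almost everywhere. By a diagonal argument, there is a subsequence along which $\langle DF_{l'},V_v\rangle^2/D_u(v)\to0$ almost everywhere for all $v$ of the family. Now \eqref{Gamma} gives
\[
\Gamma_u(DF_l)\le\liminf_{l'}\Gamma_u(DF_l-DF_{l'})
\]
almost everywhere, and Fatou's lemma yields $\E(F_l)\to0$. This proves closability.

The measure $\mu$ has full support in $\MM$, and the algebra $\Cyl$ is dense in $C(\MM)$ and stable under smooth maps. On $\Cyl$, the Markov property and strong locality follow from the chain rule and the gradient structure of \eqref{form}. They pass to the closure by \cite[Section 3.1]{FOT}.

Finally, let $\E(F)=0$ and approximate $F$ by $F_l\in\Cyl$. By \eqref{sandwich}, $\partial_{e_k}F_l\to0$ in $L^2(R_{e_k}^{-1}d\mu)$ for each $k\neq0$. If we fix the coefficients $(g_k)_{|k|>N}$ in \eqref{field}, the corresponding section of $K_+$ is open and convex. Since the $R_{e_k}$ are locally bounded, $F$ has vanishing weak gradient on almost every section and so is constant on it. Thus $F=G_N$ almost everywhere on $K_+$, where $G_N$ depends only on $(g_k)_{|k|>N}$. By Kolmogorov's zero-one law, $\limsup_NG_N$ is constant $\gamma$-almost surely. Hence $F$ is constant.
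\end{proof}

We will also use cylinder functions with a merely Lipschitz $\Phi$. They belong to $\F$, and their energy is given by \eqref{form}. Indeed, we may assume that $1,f_1,\dots,f_N$ are linearly independent. Then $(\langle u,f_i\rangle)_i$ has a Lebesgue density under $\mu$, and the claim follows by mollifying $\Phi$ and using dominated convergence.

\subsection{Continuity of the profile}\label{SS_cont}
We consider the closed sets
\[
Q_N=\{u\in\MM:\|\rho_{j+1}*u-\rho_j*u\|_\infty\le2j\epsilon_j\text{ for all }j\ge N\}.
\]
\begin{lemma}\label{L_nest}
We have $\Capa(\MM\setminus Q_N)\lesssim2^{-N}$. Moreover, $Q_N\subset K$, the weak and the uniform topology agree on $Q_N$, and
\begin{equation}\label{nest}
\|u-\rho_j*u\|_\infty\le8j\epsilon_j,\qquad u\in Q_N,\quad j\ge N .
\end{equation}
\end{lemma}
\begin{proof}
Since $\sum_{l\ge j}l\epsilon_l\le4j\epsilon_j$, the continuous maps $u\mapsto\rho_j*u$ from $Q_N$ to $C(\TT)$ converge uniformly at the rate \eqref{nest}. This proves everything except the capacity bound. For a finite set $A\subset\TT$ let
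\[
Y=\frac{\max_A|\rho_{j+1}*u-\rho_j*u|}{j\epsilon_j},\qquad F=(Y-1)_+\wedge1 .
\]
By \eqref{moll}, $F$ and $\Gamma_u(DF)$ vanish almost everywhere outside $\mathcal R_j$. By \eqref{sandwich}, $\Gamma_u(DF)\lesssim2^{Cj}\|u\|_\infty^n$. Therefore $\Capa(\{Y>2\})\lesssim2^{Cj}\mu(\mathcal R_j)^{1/2}\lesssim2^{-j}$, uniformly in $A$. We let $A$ increase to a dense set and sum over $j\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_ex}]
Existence and ergodicity follow from Lemma \ref{L_clos}, \ref{D1} and \ref{D3}. By Lemma \ref{L_nest} and \ref{D2}, on each bounded time interval the path stays in some $Q_N$, and so it is continuous in $K$. The last claim follows from \ref{D2} and $\mu(Z)=0$.
\end{proof}

\subsection{The case \texorpdfstring{$n\ge2d+1$}{n >= 2d+1}}\label{SS_upper}
\begin{prop}\label{P_upper}
If $n\ge2d+1$, then $\Capa(Z)=0$.
\end{prop}
\begin{proof}
\textbf{A cutoff at one scale.} The functions $\rho_j*u$, $u\in\MM$, are equicontinuous. So there is a finite set $A_j\subset\TT$ such that
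\[
M_j(u):=\min_{A_j}\rho_j*u\le\min_{\TT}\rho_j*u+\epsilon_j,\qquad u\in\MM .
\]
On $K$ we also have $M_j\ge\min u$. From now on $j\ge N$, where $N$ is large, and $i=j+\lceil2\log_2j\rceil$. We define
\[
Y_j=\min\Bigl\{\frac{M_j}{8\delta_j},\frac{M_i}{\delta_j}\Bigr\},\qquad F_j=(2-Y_j)_+\wedge1 .
\]
For $u\in Z\cap Q_N$, \eqref{nest} gives $M_i\le9i\epsilon_i<\delta_j$. Hence $F_j=1$ on the open neighborhood $\{Y_j<1\}$ of $Z\cap Q_N$. On the other hand, $F_j$ vanishes on $K\cap\{\min u>16\delta_j\}$. For almost every $u$ with $\Gamma_u(DF_j)\ne0$, one of the following holds for some $x$:
\begin{enumerate}[label=(\alph*)]
\item $DF_j=-\rho_j(x-\cdot)/(8\delta_j)$ and $\rho_j*u(x)=M_j\in[8\delta_j,16\delta_j]$;
\item $DF_j=-\rho_i(x-\cdot)/\delta_j$, $\rho_i*u(x)=M_i\in[\delta_j,2\delta_j]$ and $M_j\ge8\delta_j$.
\end{enumerate}
In both cases $DF_j$ is supported in $\overline B(x,2^{-j})$, and this ball contains a point $y$ with $u(y)\le16\delta_j\le j\epsilon_j$. Since $u\ge0$, we have $u(y+h)\le2u(y)+\omega_j(u,y)$ for $|h|\le2^{1-j}$. Thus
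\begin{equation}\label{localsup}
u\le32\delta_j+\omega_j(u,y)\quad\text{on the support of }DF_j .
\end{equation}
We split $\Gamma_u(DF_j)^{1/2}=p_j+q_j$, where $p_j$ vanishes on $\mathcal B_j$ and $q_j$ vanishes outside $\mathcal B_j$.

\textbf{The main term.} Let $p_j(u)\ne0$. Since $u\notin\mathcal B_j$, we have $\omega_j(u,\cdot)\le\delta_j$ at $y$ and at every minimizer of $u$. By \eqref{moll} it follows that $M_j\le\min u+2\delta_j$. This excludes case (b), in which $\min u\le2\delta_j$. So (a) holds, and \eqref{sandwich} and \eqref{localsup} yield
\begin{equation}\label{pj}
p_j^2\lesssim\delta_j^{n-2}\,2^{j(d+2)}\,\mathbf 1_{\{6\delta_j\le\min u\le16\delta_j\}} .
\end{equation}
Using \eqref{one} from Lemma \ref{A_two}, then $n-1\ge2d$, and then \eqref{crit}, we obtain
\[
\|p_j\|_{L^2(\mu)}^2\lesssim\delta_j^{n-1}2^{j(d+2)}\le(\delta_j/\epsilon_j)^{2d}\le j .
\]

\textbf{The error term.} Outside $\mathcal R_j$, the right-hand side of \eqref{localsup} is at most $3j\epsilon_j$, so that
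\[
q_j^2\lesssim(j\epsilon_j)^n\delta_j^{-2}2^{i(d+2)}\lesssim j^{n+8}\epsilon_j^{-1}.
\]
On $\mathcal R_j$ we use $q_j^2\lesssim2^{Cj}\|u\|_\infty^n$. By \eqref{rare} with $L=n+12$, we conclude that $\|q_j\|_{L^2(\mu)}\lesssim j^{-2}$.

\textbf{Averaging over the scales.} For $N'>N$ let
\[
\Lambda=\sum_{j=N}^{N'}\frac1j,\qquad F=\frac1\Lambda\sum_{j=N}^{N'}\frac{F_j}j .
\]
Then $F=1$ near $Z\cap Q_N$, and $\|F\|_{L^2(\mu)}^2\lesssim\delta_N$ by \eqref{one}. Since $\delta_{j+1}\le2^{-3/4}\delta_j$, the sets in \eqref{pj} have bounded overlap. Consequently,
\[
\E(F)\lesssim\frac1{\Lambda^2}\sum_{j=N}^{N'}\frac{\|p_j\|_{L^2(\mu)}^2}{j^2}+\frac1{\Lambda^2}\Bigl(\sum_{j=N}^{N'}\frac{\|q_j\|_{L^2(\mu)}}j\Bigr)^2\lesssim\frac1\Lambda+\frac1{\Lambda^2}.
\]
Letting $N'\to\infty$, we find $\Capa(Z\cap Q_N)\lesssim\delta_N$. By Lemma \ref{L_nest}, $\Capa(Z)\lesssim\delta_N+2^{-N}$, which tends to zero as $N\to\infty$.
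\end{proof}

\subsection{The case \texorpdfstring{$n<2d+1$}{n < 2d+1}}\label{SS_lower}
\begin{prop}\label{P_lower}
If $n<2d+1$, then $\Capa(Z)>0$.
\end{prop}
\begin{proof}
Since $\alpha(n-1)<d+2$, we can choose $a\in(\alpha,2)$ with $a(n-1)<d+2$. We fix a direction $\psi$ which equals $1$ on $B=B(0,\frac18)$.

\textbf{Lines of finite resistance.} The set
\[
U=\Bigl\{u\in K_+:\min_{\TT\setminus B}u>(1+\|\psi\|_\infty)\min_{\TT}u\Bigr\}
\]
is non-empty and open, so $\gamma(U)>0$. By Lemma \ref{A_growth}, almost every $u\in U$ satisfies $u(x)\ge t_0+c|x-x_*|^a$, with $t_0=\min u$, a point $x_*\in B$ and $c=c(u)>0$. For $0\le t\le t_0$ let $u^t=u-(t_0-t)\psi$. Then $u^t\ge t+c|x-x_*|^a$ on $B$, with equality at $x_*$, and $u^t>t_0$ outside $B$. Hence $u^0\in Z$, and Lemma \ref{L_res} shows that $\int_0^{t_0}R_\psi(u^t)\,dt<\infty$.

Let $s_w$ denote the left endpoint of $I_w$. We have shown that $s\mapsto R_\psi(w+s\psi)$ is integrable near $s_w$ for a set of $w$ of positive $\gamma_\psi$-measure. By countable exhaustion, there are a number $C_0$ and a Borel set $W$ with $\gamma_\psi(W)>0$ such that for all $w\in W$
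\[
|s_w|\le C_0,\qquad I'_w:=(s_w,s_w+C_0^{-1})\subset I_w,\qquad\int_{I'_w}R_\psi(w+s\psi)\,ds\le C_0 .
\]

\textbf{A trace inequality.} For $F\in\Cyl$ and $w\in W$, the fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\[
\sup_{s\in I'_w}F(w+s\psi)^2\le2C_0\int_{I'_w}\Bigl(F^2+\frac{(\partial_\psi F)^2}{R_\psi}\Bigr)(w+s\psi)\,ds .
\]
The density of $s$ in \eqref{split} is bounded from below on these intervals. Integrating in $w$ and using \eqref{sandwich}, we arrive at
\begin{equation}\label{trace}
\int_W\esssup_{s\in I'_w}F(w+s\psi)^2\,d\gamma_\psi(w)\le C\,\E_1(F).
\end{equation}
This extends to all $F\in\F$ by Fatou's lemma along an almost everywhere convergent sequence of approximations.

Now let $F\ge1$ almost everywhere on an open set $O\subset\MM$ containing $Z$. For $w\in W$ we have $w+s_w\psi\in Z$, and hence $w+s\psi\in O$ for all $s>s_w$ close to $s_w$. By Fubini's theorem, the essential supremum in \eqref{trace} is at least $1$ for almost every $w\in W$. Thus $\Capa(Z)\ge\gamma_\psi(W)/C$.
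\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm_Stokes} and \ref{Thm_Lub}]
If $n\ge2d+1$, the process avoids $Z$ by Proposition \ref{P_upper} and \ref{D2}. If $n<2d+1$, it visits $Z$ at arbitrarily large times by Proposition \ref{P_lower}, Lemma \ref{L_clos} and \ref{D3}. For \eqref{Stokes}, where $n=3$, the first case occurs for $d=1$ and the second for $d=2$.
\end{proof}

\section{Identification of the equation}\label{Sec_eq}
In this section we consider \eqref{Lub}. The cancellation of the It\^o correction on the torus, which we use below, was pointed out in \cite{GOS} for the capillary equation.

\begin{proof}[Proof of Proposition \ref{Prop_eq}]
Let $O=\{u\in K:\min u>\delta\}$ and $F_f(u)=\langle u,f\rangle$. We set
\[
X_k(u)=\int_{\TT}u^n\nabla f\cdot\nabla e_k\,dx,\qquad b_N(u)=-\sum_{0<|k|\le N}\lambda_k\langle u,e_k\rangle X_k(u).
\]
The energy measure of $F_f$ is $2\theta\Gamma_u(f)\,d\mu$, so the martingale $M^f=M^{F_f}$ from \ref{D4} has the stated quadratic variation. It remains to show that $\int_0^tb_N(u(s))\,ds\to N_t^{F_f}$ up to time $\tau_\delta$.

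\textbf{Integration by parts.} The map $F\mapsto u^{n/2}\nabla DF\in L^2(\mu\otimes dx)$ extends continuously from $\Cyl$ to $\F$. As in the proof of Lemma \ref{L_clos}, every $F\in\F$ lies in $H^1_{\rm loc}(I_w)$ on almost every line in direction $e_k$, with derivative $\partial_{e_k}F=\langle\nabla DF,\nabla e_k\rangle/|2\pi k|^2$. Let $F\in\F_O$. Then $F$ vanishes near the ends of these lines, and $\nabla DF=0$ almost everywhere outside $O$. Gaussian integration by parts on each line gives
\[
\int b_NF\,d\mu=-\theta\sum_{0<|k|\le N}\int X_k\,\partial_{e_k}F+F\,\partial_{e_k}X_k\,d\mu .
\]
Here $\sum_k\partial_{e_k}X_k=\frac n2\int u^{n-1}\nabla f\cdot\nabla\sum_ke_k^2\,dx=0$, because $\sum_{0<|k|\le N}e_k^2$ is constant. Moreover, $\sum_kX_k\partial_{e_k}F=\langle P_N(u^n\nabla f),\nabla DF\rangle$. Therefore
\begin{equation}\label{ibp}
\Bigl|\E(F_f,F)+\int b_NF\,d\mu\Bigr|\lesssim\delta^{-\frac n2}\bigl\|(1-P_N)(u^n\nabla f)\bigr\|_{L^2(\mu\otimes dx)}\,\E(F)^{\frac12},
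\end{equation}
and the norm on the right-hand side tends to zero by dominated convergence.

\textbf{Passage to the process.} Let $U_N=G_1(F_f-b_N)$ and decompose $F_f-U_N=r_N+h_N$ with $r_N\in\F_O$ and $h_N\in\F_O^\perp$. The left-hand side of \eqref{ibp} equals $|\E_1(r_N,F)|$, so that $\E_1(r_N)\to0$. By \ref{D5} and the Markov property, $e^{-t}h_N(u(t))$ stopped at $\tau_\delta$ is a martingale. Hence $N_t^{h_N}-\int_0^th_N(u(s))\,ds$ stopped at $\tau_\delta$ is a continuous local martingale. Its quadratic variation is zero, and so it vanishes. Together with \ref{D4} this yields
\[
N_t^{F_f}=\int_0^t(b_N-r_N)(u(s))\,ds+N_t^{r_N},\qquad t\le\tau_\delta .
\]
The terms involving $r_N$ tend to zero in probability, uniformly on $[0,T]$, by stationarity and \ref{D4}.
\end{proof}

\appendix
\section{Technical estimates on the Gaussian field}\label{App}
In this appendix $u$ has law $\gamma$. Upper bounds on probabilities transfer to $\mu$, since $\mu\le\gamma/\gamma(K_+)$. We use two standard facts.
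\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Let $X$ be a continuous centered Gaussian field on a fixed bounded subset of $\RR^4$ with $\mathbb EX(p)^2\lesssim1$ and $\mathbb E|X(p)-X(p')|^2\lesssim|p-p'|$. Then $\PP(\sup|X|>t)\lesssim e^{-ct^2}$. This follows from Dudley's bound and the Borell--TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{AT}.
\item\label{G2} Let $g_1,\dots,g_N$ be independent standard Gaussians, $b_i\in\RR$ and $I$ an interval. Then $\PP(\min_i(b_i+g_i)\in I)\lesssim|I|\sqrt{\log(1+N)}$. This is a case of Nazarov's inequality \cite{N}, see \cite[Lemma A.1]{CCK}.
\end{enumerate}
For large $j$ we split $u=u^\flat+u^\sharp$, where $u^\flat=P_{k_j}u$ and $k_j=2^jj^{-4}$. The two parts are independent.

\begin{lemma}\label{A_mod}
Uniformly in $x_0\in\TT$, $t>0$ and $\tilde u\in\{u,u^\sharp\}$, we have
\begin{equation}\label{localtail}
\gamma\Bigl(\sup_{|x-x_0|\le2^{-j}}\omega_j(\tilde u,x)>t\epsilon_j\Bigr)\lesssim e^{-ct^2}.
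\end{equation}
Moreover,
\begin{equation}\label{globaltail}
\gamma(\mathcal R_j)+\gamma\Bigl(\sup_x\omega_j(u^\flat,x)>\tfrac12\delta_j\Bigr)+\gamma\bigl(\|u^\sharp\|_\infty>j^7\epsilon_j\bigr)\lesssim e^{-cj^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell=2^{-j}$, $|h|,|h'|\le2\ell$ and $s=|x-x'|+|h-h'|\lesssim\ell$. The second differences of $e_k$ at $(x,h)$ and at $(x',h')$ differ by at most $C|k|^2\ell s$ if $|k|\le1/\ell$, and by at most $C(|k|s)^{1/2}$ in any case. So the corresponding increment for $u$ or $u^\sharp$ has variance at most a constant times
\[
\sum_{|k|\le1/\ell}\ell^2s^2+\sum_{|k|>1/\ell}|k|^{-3}s\,\lesssim\,\epsilon_j^2\,\frac s\ell .
\]
Second differences vanish for $h=0$, so \eqref{localtail} follows from \ref{G1} after rescaling. For $u^\flat$ only the first sum is present, and it is restricted to $|k|\le k_j$. This improves the variance by the factor $j^{-4d}$. A union bound over $C2^{jd}$ balls now estimates the first two terms of \eqref{globaltail}.

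In the same way, $u^\sharp(x)$ has variance at most $Ck_j^{-2\alpha}$, and $u^\sharp(x)-u^\sharp(x')$ has variance at most $Ck_j^{1-2\alpha}|x-x'|$. Since $k_j^{-\alpha}\le j^6\epsilon_j$, the third term is estimated by \ref{G1} on balls of radius $1/k_j$ and another union bound.
\end{proof}

The next lemma says that two distant points are rarely both close to the minimal height. For $b\in\RR$, $\eta>0$ and $0<r\le\frac12$ we define
\[
E(b,\eta)=\{b\le\min u\le b+\eta\},\qquad E(b,\eta,r)=E(b,\eta)\cap\bigl\{\diam\{u\le b+\eta\}\ge r\bigr\}.
\]

\begin{lemma}\label{A_two}
Uniformly in $b$, $\eta$ and $r$, we have
\begin{align}
\gamma(E(b,\eta))&\lesssim\eta,\label{one}\\
\gamma(E(b,\eta,r))&\lesssim\eta^2r^{-\alpha}\sqrt{\log(1/r)}.\label{two}
\end{align}
\end{lemma}
\begin{proof}
Fix $\phi\in C_c^\infty(B(0,\frac12))$ with mean zero and $\phi=1$ on $\overline B(0,\frac18)$. For $r\le1$, the directions $\phi_{y,r}=\phi((\cdot-y)/r)$ satisfy $\|\phi_{y,r}\|_\gamma\lesssim r^{-\alpha}$. Two of them are orthogonal whenever one is constant on the support of the other. We write $I=[b,b+\eta]$.

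Ad \eqref{one}. We apply \eqref{split} with the direction $\phi_{y,1}$. The minimum of $u$ over $\overline B(y,\frac18)$ is the sum of $s$ and a function of $w$, so it lies in $I$ with probability at most $C\eta$. Finitely many such balls cover $\TT$.

Ad \eqref{two}. By summing over dyadic distances, it suffices to bound, for dyadic $r$, the probability that $\min u\ge b$ and $u(x),u(x')\in I$ for some points with $r\le|x-x'|\le2r$. On this event the minimum of $u$ over any closed set containing $x$ or $x'$ lies in $I$. Let $r_0=2^{-10}$.

If $r>r_0$, we cover $\TT$ by finitely many balls $\overline B(y,r_0/16)$. For two such balls which contain $x$ and $x'$, the directions $\phi_{y,r_0/2}$ and $\phi_{y',r_0/2}$ have disjoint supports. By \eqref{split}, the minima over these balls both lie in $I$ with probability at most $C\eta^2$.

Let $r\le r_0$. The point $x$ lies in one of finitely many fixed balls $B(y_0,\frac1{16})$. It also lies within distance $r/8$ of the grid $\frac r8\ZZ^d$, which is the union of $64^d$ cosets of $8r\ZZ^d$. At the cost of a constant we may fix $y_0$ and the coset. Let $\mathcal L$ be the set of points of this coset in $\overline B(y_0,\frac1{12})$. Then
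\[
x\in A:=\bigcup_{y\in\mathcal L}\overline B(y,\tfrac r8),\qquad
x'\in A':=\overline B(y_0,\tfrac18)\setminus\bigcup_{y\in\mathcal L}B(y,\tfrac r2).
\]
Indeed, the distance from $x'$ to the point of $\mathcal L$ next to $x$ lies in $[\frac78r,\frac{17}8r]$. The directions $\phi_{y_0,1}$ and $\phi_{y,r}$, $y\in\mathcal L$, are orthogonal. Denoting their coefficients in \eqref{split} by $s_0$ and $s_y$, we have
\[
\min_{A'}u=s_0+\min_{A'}w,\qquad\min_Au=s_0+\min_{y\in\mathcal L}\Bigl(s_y+\min_{\overline B(y,r/8)}w\Bigr).
\]
Given $w$ and $s_0$, the second quantity lies in $I$ with probability at most $C\eta r^{-\alpha}\sqrt{\log(1/r)}$, by \ref{G2}. Given $w$, the first one lies in $I$ with probability at most $C\eta$. This proves \eqref{two}.
\end{proof}

\begin{lemma}[Growth at the Minimum]\label{A_growth}
Let $a>\alpha$. Almost surely, there are $x_*\in\TT$ and $c>0$ such that $u(x_*)=\min u$ and $u(x)\ge\min u+c|x-x_*|^a$ for all $x$.
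\end{lemma}
\begin{proof}
Fix $C_1>0$ and let $r=2^{-j}$. The event that $|\min u|\le C_1$ and $\diam\{u\le\min u+r^a\}\ge r$ is covered by $Cr^{-a}$ events $E(b,2r^a,r)$ with $b\in r^a\ZZ$. By \eqref{two}, its probability is at most $Cr^{a-\alpha}\sqrt j$, which is summable in $j$. Since $C_1$ is arbitrary, the Borel--Cantelli lemma shows that almost surely, for a minimizer $x_*$ and all large $j$,
\[
|x-x_*|\ge2^{-j}\quad\Longrightarrow\quad u(x)>\min u+2^{-aj}.
\]
This implies the claim.
\end{proof}

\begin{lemma}[Roughness at Low Points]\label{A_low}
For every $L>0$ we have $\gamma(\mathcal B_j)\lesssim_L\epsilon_jj^{-L}$.
\end{lemma}
\begin{proof}
Let $j$ be large, $\eta=j^7\epsilon_j$ and $r=2^{-j}j^{L+15}$. By \eqref{globaltail} and \eqref{two}, outside an event of probability at most $C\epsilon_jj^{-L}$ we have
\[
\|u^\sharp\|_\infty\le\eta,\qquad\sup_x\omega_j(u^\flat,x)\le\tfrac12\delta_j,\qquad u\notin E(0,3\eta,r).
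\]
Assume this, and let $u\in\mathcal B_j$ with a point $x$ as in the definition of $\mathcal B_j$. Let $x^\flat$ be a minimizer of $u^\flat$, chosen as a measurable function of $u^\flat$. Since $0\le\min u\le u(x)\le\eta$, we have $|\min u^\flat|\le2\eta$ and $u(x^\flat)\le3\eta$. As $u\in E(0,3\eta)\setminus E(0,3\eta,r)$, it follows that $|x-x^\flat|<r$. Therefore
\[
|\min u^\flat|\le2\eta\qquad\text{and}\qquad\sup_{y\in B(x^\flat,r)}\omega_j(u^\sharp,y)>\tfrac12j^{\frac14}\epsilon_j .
\]
The first event depends only on $u^\flat$ and has probability at most $C\eta$, by \eqref{one} and \eqref{globaltail}. The ball $B(x^\flat,r)$ is covered by $Cj^{d(L+15)}$ balls of radius $2^{-j}$. So by independence and \eqref{localtail}, the second event has conditional probability at most $Cj^{d(L+15)}e^{-c\sqrt j}$ given $u^\flat$. The product of these two bounds is at most $C\epsilon_jj^{-L}$.
\end{proof}

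\end{document}
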